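\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Sharp Asymptotics for Grothendieck Constants of High Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the real and complex Grothendieck constants of rank $r$ equal
$1+\frac1d-\frac{2\sqrt{10}-1}{4d^2}+o(d^{-2})$, where $d=r$ or $d=2r$, respectively. Earlier bounds differed by a factor of two in the $1/d$ term. It follows that the formula Haagerup proposed for the complex constant fails in every sufficiently high rank. His conjecture in rank one remains open. We also show that $\eps$-optimal play in XOR games requires $\Theta(1/\eps)$ bits of entanglement in the worst case, improving the lower bound $\Omega(\eps^{-1/5})$ of Ostrev and Vidick.
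\end{abstract}

\maketitle

\section{Introduction}

Let $\F\in\{\R,\C\}$. For a finite matrix $a=(a_{ij})$ over $\F$, put
\[
\val_r(a):=\sup\Big\{\Big|\sum_{i,j}a_{ij}\ip{x_i}{y_j}\Big|\colon x_i,y_j\in\F^r,\ |x_i|=|y_j|=1\Big\},
\qquad \val_\infty(a):=\sup_r\val_r(a).
\]
The Grothendieck constant of rank $r$, denoted $K_r^\F$, is the least $K$ such that
\[
\val_\infty(a)\le K\cdot\val_r(a)\qquad\text{for every }a.
\]
Thus $K_1^\R$ and $K_1^\C$ are the classical constants \cite{Gro}. We always write $d:=r\dim_\R\F$ for the real dimension of $\F^r$. The number $K_r^\F$ is the integrality gap of a semidefinite program with a rank constraint \cite{BOV}. It also yields Bell inequalities that witness the dimension of a quantum system \cite{BBT}.

The classical upper bounds come from the kernel
\[
h_d(t):=\E\,\frac{X}{|X|}\cdot\frac{X'}{|X'|},
\]
where $X,X'$ are standard Gaussian vectors in $\R^d$ with correlation $t$. One preprocesses the vectors with the inverse series of $h_d$, projects them onto Gaussians, and normalizes. This is due to Krivine \cite{Kri} for $d=1$, to Haagerup \cite{Haa} for $d=2$, and to Bri\"et, Oliveira and Vallentin \cite{BOV} in general. When the inverse series has alternating signs, the resulting bound is
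\begin{equation}\label{formula}
K_\dagger(d):=|h_d(\sqrt{-1})|^{-1}.
\end{equation}
Krivine conjectured that $K_1^\R=K_\dagger(1)$, which was disproved in \cite{BMMN}. For $d=2$ the signs do not alternate, but Haagerup conjectured that $K_1^\C=K_\dagger(2)=1.4045759\ldots$ all the same. Heilman, Jones and Malavolta \cite{HJM} recently proved $1.4<K_1^\C<1.4048986$, improving \cite{Haa,GFL}. They also proved $K_1^\R\ge1.773$ \cite{HJM2}, improving \cite{Saha}. These arguments rely on numerical certificates, and the two sides do not meet.

In high rank, the best bounds we know of are the lower bound of \cite{BBT} and the upper bound of \cite{BOV}. After expansion they read
\begin{equation}\label{old}
1+\frac1{2d}+O(d^{-2})\le K_d^\R\le1+\frac1d-\frac3{4d^2}+o(d^{-2}).
\end{equation}
We determine both coefficients, over both fields.

\begin{theorem}\label{main}
For $\F\in\{\R,\C\}$, as $r\to\infty$,
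\[
\boxed{K_r^\F=1+\frac1d-\frac{2\sqrt{10}-1}{4d^2}+o(d^{-2}).}
\]
\end{theorem}

Here $(2\sqrt{10}-1)/4=1.331\ldots$, while $K_\dagger(d)=1+\frac1d-\frac3{2d^2}+O(d^{-3})$ by \eqref{dagger} below. So, for all large $d$, the true constant lies strictly above \eqref{formula} and strictly below the bound given by Krivine--Haagerup rounding.

The upper bound uses two Gaussian vectors, with correlations $t$ and $-t^3$. Using several correlations at once is an idea from the limiting Krivine schemes of \cite{Saha}. We normalize the first vector and move it tangentially in the direction of the second, by an amount that decreases with the length of the first. This cancels the cubic and quintic terms of the kernel simultaneously.

The lower bound comes from the Hermite multiplier
\[
P_1-\Big(1-\frac\beta d\Big)P_3+\big(\sqrt{8/5}-1\big)P_5,
\]
where $P_m$ projects onto Hermite degree $m$ and $\beta$ is a suitable constant. Hermite multipliers also underlie the lower bounds of \cite{Saha,GFL,HJM,HJM2}. Here the cubic coefficient tends to $-1$, so all functions of degree three compete with the linear ones. We show in Theorem \ref{main2} that $x\mapsto x/|x|$ is nevertheless extremal up to $o(d^{-2})$. No computer calculation is used.

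\subsection{Bounded Entanglement}
A real matrix $a$ defines an XOR game. A strategy consists of a unit vector $\psi$ in a tensor product of two finite-dimensional Hilbert spaces, together with Hermitian unitaries $A_i,B_j$. Its bias is $\sum a_{ij}\ip{(A_i\otimes B_j)\psi}{\psi}$. Tsirelson \cite{Tsi} showed that the best bias is $\val_\infty(a)$, and that $\lceil d/2\rceil$ maximally entangled pairs of qubits achieve $\val_d(a)$. By \eqref{old}, $O(1/\eps)$ pairs therefore achieve a $1-\eps$ fraction of the best bias in any game.

Slofstra's game $\mathrm{CHSH}(n)$ \cite{Slo} has bias
\begin{equation}\label{chsh}
\frac1{2n(n-1)}\sum_{i<j}\big\langle[(A_i+A_j)\otimes B_{ij}+(A_i-A_j)\otimes B_{ji}]\psi,\psi\big\rangle,
\end{equation}
with optimum $1/\sqrt2$. Ostrev and Vidick \cite{OV} used it to show that entanglement entropy $\Omega(\eps^{-1/5})$ can be necessary. We obtain the optimal exponent.

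\begin{theorem}\label{ent}
There is $c>0$ such that, for all $n\ge2$ and $\eps>0$, every strategy for which \eqref{chsh} is at least $(1-\eps)/\sqrt2$ has entanglement entropy at least $c\min(n,1/\eps)-1$.
\end{theorem}

\subsection{A Remaining Conjecture}
Haagerup proposed \eqref{formula} for $d=2$, and we do not decide that case. The formula is too large for $d=1$ by \cite{BMMN}, and too small for large $d$ by Theorem \ref{main}. The quintic coefficient of $h_d^{-1}$ is a positive multiple of $2-d$, so the complex constant sits on the boundary between these two regimes.

\section{Preliminaries on Haagerup's Kernel}

Throughout, $\delta:=1/d$. For functions on Gaussian space, $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L_2$, while $|\cdot|$ and a dot refer to $\R^d$. Let $\Hc_m$ be the range of $P_m$, which acts on each coordinate of a vector-valued function.

We repeatedly use hypercontractivity: on Gaussian polynomials of bounded degree, all $L_\rho$ norms with $1\le\rho<\infty$ are equivalent, with constants independent of the dimensions \cite[Chapter 5]{Jan}. Unless a norm is specified, an $O(\cdot)$ estimate for a random variable holds in each fixed $L_\rho$ as $d\to\infty$.

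Let $x_1,x_2,\ldots$ be independent standard real Gaussians, and put
\[
Z:=\sqrt\delta\,(x_1,\ldots,x_d),\qquad R:=|Z|^2-1,\qquad U:=Z/|Z|,\qquad\nu:=\E|Z|.
\]
The moments of the $\chi^2$ distribution give
\[
R=O(\sqrt\delta),\qquad |Z|^{-1}=O(1),\qquad \nu=1-\delta/4+O(\delta^2),\qquad \E|Z|R=\delta\nu.
\]
The functions of $Z$ in $\Hc_1,\Hc_3,\Hc_5$ that commute with orthogonal maps are the multiples of
\[
e_1:=Z,\qquad e_3:=(R-2\delta)Z,\qquad e_5:=(R^2-8\delta R-2\delta+8\delta^2)Z,
\]
respectively. Their squared norms are $1$, $2\delta(1+2\delta)$ and $8\delta^2+O(\delta^3)$. Taylor expansion of $(1+R)^{-1/2}$ gives
\begin{equation}\label{Uexp}
U=\nu e_1-\tfrac12e_3+\tfrac38e_5+O(\delta^{3/2}).
\end{equation}
Since $\ip U{e_3}=-\delta\nu$, it follows that
\begin{equation}\label{weights}
\|P_3U\|^2=\frac\delta2-\frac54\delta^2+O(\delta^3),\qquad
\|P_5U\|^2=\frac98\delta^2+O(\delta^{5/2}),\qquad
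\sum_{m>5}\|P_mU\|^2=O(\delta^3).
\end{equation}
Mehler's formula says that $h_d(t)=\sum_m\|P_mU\|^2t^m$. The coefficients sum to one, so
\begin{equation}\label{dagger}
K_\dagger(d)^{-1}=1-2\|P_3U\|^2+O(\delta^3)=1-\delta+\tfrac52\delta^2+O(\delta^3).
\end{equation}
In this notation, Theorem \ref{main} asserts that
\begin{equation}\label{goal}
(K_r^\F)^{-1}=1-\delta+\Big(\frac34+\frac{\sqrt{10}}2\Big)\delta^2+o(\delta^2).
\end{equation}

\section{A General Result on Kernels}

\begin{definition}
A real series $q(t)=\sum_{k\ge0}q_kt^{2k+1}$ with $\sum|q_k|<\infty$ is a \textbf{valid kernel of rank $r$} if the following holds. For all finite families of unit vectors $x_i,y_j$ in a Hilbert space over $\F$, there are random unit vectors $\xi_i,\eta_j\in\F^r$ such that
\[
\E\ip{\xi_i}{\eta_j}=\sum_{k\ge0}q_k\,z_{ij}|z_{ij}|^{2k},\qquad z_{ij}:=\ip{x_i}{y_j}.
\]
\end{definition}

The next bound is the rank $r$ form of the criterion used in \cite{Saha,HJM}.

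\begin{lemma}[Kernel Bound]\label{kernel}
If $q$ is valid of rank $r$, then $(K_r^\F)^{-1}\ge q_0-\sum_{k\ge1}|q_k|$.
\end{lemma}

\begin{proof}
The unit vectors $x_i^{\otimes(k+1)}\otimes\overline{x_i}^{\otimes k}$ and $y_j^{\otimes(k+1)}\otimes\overline{y_j}^{\otimes k}$ have inner product $z_{ij}|z_{ij}|^{2k}$. Multiplying the defining identity by $a_{ij}$ and summing therefore gives
\[
q_0\Big|\sum_{i,j} a_{ij}z_{ij}\Big|\le\val_r(a)+\sum_{k\ge1}|q_k|\val_\infty(a).
\]
Take the supremum over $x_i,y_j$.
\end{proof}

\section{The Upper Bound}

\subsection{The rounding scheme}
Let $Y$ be an independent copy of $Z$, and let $Y^\perp:=Y-(Y\cdot U)U$. Define
\begin{equation}\label{scheme}
\kappa:=\frac{\sqrt{10}}4,\quad
\theta:=\frac\delta2-\Big(\frac14+\kappa\Big)\delta^2,\quad
\phi:=\sqrt\theta\,(1-\kappa R),\quad
F(Z,Y):=\frac{U+\phi Y^\perp}{|U+\phi Y^\perp|}.
\end{equation}
Let $w_{a,b}$ be the squared norm of the Hermite component of $F$ of degree $a$ in $Z$ and degree $b$ in $Y$. These weights sum to one, and they vanish unless $a+b$ is odd.

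\begin{lemma}\label{valid}
The series $q(t):=\sum_{a,b}(-1)^bw_{a,b}\,t^{a+3b}$ is a valid kernel of rank $r$.
\end{lemma}

\begin{proof}
Identify $\F^r$ with $\R^d$. Take independent Gaussian matrices $G,G'$ over $\F$ with $r$ rows, scaled so that each maps a unit vector to a copy of $Z$. Set
\[
\xi_i:=F\big(Gx_i,\,G'(x_i\otimes x_i\otimes\overline{x_i})\big),\qquad
\eta_j:=F\big(Gy_j,\,-G'(y_j\otimes y_j\otimes\overline{y_j})\big).
\]
The map $F$ commutes with orthogonal transformations of $\R^d$. Hence multiplying $x_i$ by a unimodular scalar multiplies $\xi_i$ by the same scalar. To compute $\E\ip{\xi_i}{\eta_j}$, we may thus assume $z_{ij}=t\ge0$. The expectation is then real, by invariance under complex conjugation. The two arguments of $F$ have correlations $t$ and $-t^3$, so Mehler's formula gives $q(t)$.
\end{proof}

\subsection{Putting together the upper bound}

\begin{proof}[Proof of Theorem \ref{main}, Upper Bound]
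The variable $|Y^\perp|^2$ is independent of $Z$, has mean $1-\delta$, and equals $|Y|^2+O(\delta)$. The normalizing factor in \eqref{scheme} is
\[
\Lambda:=(1+\phi^2|Y^\perp|^2)^{-1/2}=1-\frac\theta2\big(|Y|^2-2\kappa R\big)+O(\delta^2).
\]
Consequently,
\[
F=\Big(1-\frac\theta2\Big)U+\sqrt\theta\,Y-\sqrt\theta\,\big[\kappa RY+(Y\cdot Z)Z-\delta Y\big]+O(\delta^{3/2}).
\]
The bracket has bidegree $(2,1)$ and squared norm $(2\kappa^2+1)\delta+O(\delta^2)$, and $2\kappa^2+1=9/4$. By \eqref{weights},
\begin{equation}\label{five}
w_{5,0}=\tfrac98\delta^2+O(\delta^{5/2}),\qquad
w_{2,1}=\tfrac98\delta^2+O(\delta^{5/2}),\qquad
\sum_{a+3b>5}w_{a,b}=O(\delta^3).
\end{equation}

By equivariance, the components of bidegrees $(3,0)$ and $(0,1)$ are multiples of $e_3$ and $Y$. We compute
\begin{align*}
\ip F{e_3}&=\E\,\Lambda|Z|(R-2\delta)=-\delta\nu(1-\theta/2)+2\kappa\theta\delta+O(\delta^{5/2}),\\
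\ip FY&=\E\,\Lambda\phi|Y^\perp|^2=\sqrt\theta\,\big(1-\delta-\theta/2+O(\delta^{3/2})\big).
\end{align*}
Squaring, and dividing the first expression by $2\delta(1+2\delta)$, shows that $w_{3,0}$ and $w_{0,1}$ are both equal to
\begin{equation}\label{three}
\frac\delta2-\Big(\frac32+\kappa\Big)\delta^2+O(\delta^{5/2}).
\end{equation}
Now $q_1=w_{3,0}-w_{0,1}$ and $q_2=w_{5,0}-w_{2,1}$. So \eqref{five} and \eqref{three} give $\sum_{k\ge1}|q_k|=O(\delta^{5/2})$ and
\[
q_0=w_{1,0}=1-\delta+\Big(3+2\kappa-\frac94\Big)\delta^2+O(\delta^{5/2}).
\]
Lemmas \ref{kernel} and \ref{valid} yield the inequality $\ge$ in \eqref{goal}.
\end{proof}

\section{The Lower Bound}

Fix $\eps>0$, and put
\[
\ell:=\sqrt{8/5},\qquad\beta:=1+\frac2\ell-\ell+\eps,\qquad
T:=P_1-(1-\beta\delta)P_3+(\ell-1)P_5.
\]
By \eqref{weights},
\begin{equation}\label{V}
V:=\ip U{TU}=1-\delta+\Big(\frac34+\frac1\ell+\frac{5\ell}8+\frac\eps2\Big)\delta^2+o(\delta^2),
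\qquad \frac1\ell+\frac{5\ell}8=\frac{\sqrt{10}}2.
\end{equation}
The lower bound is a consequence of the next theorem.

\begin{theorem}\label{main2}
As $d\to\infty$,
\[
\sup_{n\ge d}\ \sup_{f,g\colon\R^n\to S^{d-1}}\ip f{Tg}=V+o(\delta^2).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, Lower Bound, assuming Theorem \ref{main2}]
Given a finite measurable partition $(E_i)$ of $\R^n$, let $a_{ij}:=\ip{1_{E_i}}{T1_{E_j}}$. This matrix is real, so over either field $\val_r(a)$ is at most the supremum in Theorem \ref{main2}. Let $U_n(x):=x/|x|$ on $\R^n$. Refining the partition gives $\sup_a\val_\infty(a)\ge\ip{U_n}{TU_n}$. For fixed $d$ this tends to $1$ as $n\to\infty$, since $\|U_n-P_1U_n\|\to0$. Hence $(K_r^\F)^{-1}\le V+o(\delta^2)$. As $\eps$ is arbitrary, \eqref{V} gives the inequality $\le$ in \eqref{goal}.
\end{proof}

To prove Theorem \ref{main2}, consider any sequence of $(d,n,f,g)$ with $d\to\infty$ and
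\begin{equation}\label{assume}
\ip f{Tg}\ge V.
\end{equation}
We must show that $\ip f{Tg}\le V+o(\delta^2)$ along it. As in \cite{Saha,HJM}, split $f,g$ into $h:=(f+g)/2$ and $k:=(f-g)/2$. Then
\begin{equation}\label{split}
|h|^2+|k|^2=1,\qquad h\cdot k=0,\qquad\ip f{Tg}=\ip h{Th}-\ip k{Tk}.
\end{equation}
After orthogonal changes of coordinates in $\R^n$ and $\R^d$,
\[
A:=P_1h=(\sqrt{\mu_1}\,x_1,\ldots,\sqrt{\mu_d}\,x_d)
\]
for some $\mu_j\ge0$. Unless otherwise stated, sums over coordinates run from $1$ to $d$. Put
\[
C:=P_3k,\quad\pi_j:=\|C_j\|^2,\quad p:=\sum_j\pi_j,\quad W:=|C|^2-p,\quad N_j:=\|\partial_jC\|^2.
\]
Integration by parts gives $\E(x_j^2-1)|C|^2=2N_j$. Therefore, for real $y_j$,
\begin{equation}\label{quad}
\frac12\Big\|\sum_jy_j(x_j^2-1)+P_2W\Big\|^2=\sum_jy_j^2+2\sum_jy_jN_j+\frac12\|P_2W\|^2.
\end{equation}
Finally, let
\[
J:=2\sum_j\mu_jN_j+\ell\,\|P_4(A\cdot C)\|^2,\qquad R_-:=\delta\sum_j\partial_j^2.
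\]
The following estimates hold for every $C\in\Hc_3$. They are proved in Section \ref{moments}.

\begin{lemma}[Cubic Moments]\label{cubic}
\leavevmode
\begin{enumerate}
\item[(i)] $\frac16\|P_2W\|^2+\frac16\|P_4W\|^2+\frac14\|P_6W\|^2\ge\frac12\sum_j\pi_j^2$.
\item[(ii)] If $\xi\in\Hc_m$ is scalar, $\|\xi\|=1$ and $m\le6$, then $\|\xi C-P_{m+3}(\xi C)\|^2=O(\|W\|)$.
\item[(iii)] $J\ge\ell\sum_j\mu_j\pi_j$.
\item[(iv)] If $\mu_j\ge0.97\delta$ for all but $o(d)$ indices $j$, then
\[
J\ge\ell\sum_j\min(\mu_j,\delta)\pi_j+1.3\,\|R_-C\|^2-o(\delta p).
\]
\end{enumerate}
\end{lemma}

\section{Bounding the Hermite Multiplier}

On pairs of $\R^d$-valued functions, define
\[
M:=(I-T+P_1)\oplus(I+T+P_3).
\]
On the first component, $M$ multiplies degree $3$ by $2-\beta\delta$, degree $5$ by $2-\ell$, and other degrees by $1$. On the second, it multiplies degrees $1,3,5$ by $2$, $1+\beta\delta$, $\ell$, and other degrees by $1$. Since $2-\ell>2/3$, we have $\frac23I\preceq M\preceq2I$ for large $d$. Write $\|y\|_M^2:=\ip y{My}$.

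\subsection{Reduction to a neighborhood of $U$}

\begin{lemma}\label{global}
Under \eqref{assume}, $p=o(1)$ and $\sum_j(\mu_j-\delta)^2=o(\delta)$.
\end{lemma}

\begin{proof}
Put $u:=h-A$ and $v:=k-C$. By \eqref{V}, \eqref{assume} and \eqref{split},
\begin{equation}\label{deficit}
\delta\ge1-\ip f{Tg}=\beta\delta p+\|(u,v)\|_M^2.
\end{equation}
Thus $\|u\|,\|v\|=O(\sqrt\delta)$ and $\sum\mu_j=1-p-O(\delta)$. Since $u,v$ are bounded in $L_8$, interpolation gives $\|u\|_4,\|v\|_4=o(1)$. With $S:=|A|^2+|C|^2-1$, the pointwise constraints in \eqref{split} read
\begin{equation}\label{constraints}
S+2(A\cdot u+C\cdot v)+|u|^2+|v|^2=0,\qquad
A\cdot C+(C\cdot u+A\cdot v)+u\cdot v=0.
\end{equation}
So the polynomials $S$ and $A\cdot C$ are $O(\sqrt\delta)$ in $L_1$, hence in each $L_\rho$. Applying \eqref{quad} to $P_2S$ gives $\sum\mu_j^2=O(\delta)$. It follows that $|A|^2=1-p+O(\sqrt\delta)$ and $W=O(\sqrt\delta)$.

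For $m\in\{2,4,6\}$, choose a scalar unit vector $\xi_m\in\Hc_m$ with $\ip{\xi_m}S=\|P_mS\|$. Likewise choose a unit $\xi'\in\Hc_4$ with $\ip{\xi'}{A\cdot C}=\|P_4(A\cdot C)\|$. Set
\[
y_m:=(\xi_mA,\xi_mC),\qquad y':=(\xi'C,\xi'A).
\]
Test \eqref{constraints} against $\xi_m$ and $\xi'$. The terms quadratic in $u,v$ are negligible, since for example $|\E\xi_m|u|^2|\le\|\xi_m\|_4\|u\|_4\|u\|=o(\sqrt\delta)$. Thus
\begin{equation}\label{tests}
\ip{y_m}{(u,v)}=-\tfrac12\|P_mS\|+o(\sqrt\delta),\qquad
\ip{y'}{(u,v)}=-\|P_4(A\cdot C)\|+o(\sqrt\delta).
\end{equation}

For a unit $\xi\in\Hc_m$, the part of $\xi A$ outside $\Hc_{m+1}$ is $(\sqrt{\mu_j}\,\partial_j\xi)_j$. Its squared norm is at most $m\max\mu_j=o(1)$. Together with Lemma \ref{cubic}(ii), this shows that, up to errors $o(1)$, the components of $y_2,y_4,y_6,y'$ have degrees
\[
(3,5),\qquad(5,7),\qquad(7,9),\qquad(7,5).
\]
Where two of these overlap, the inner product is $\E\,\xi_m\xi'A\cdot C=o(1)$. So their Gram matrix with respect to $M^{-1}$ is, up to $o(1)$, diagonal with entries
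\[
\frac{1-p}2+\frac p\ell,\qquad\frac{1-p}{2-\ell}+p,\qquad1,\qquad\frac{1-p}\ell+p.
\]
Put $c:=(1-p+2p/\ell)^{-1}\in[\ell/2,1]$. The first entry is $1/(2c)$ and the second is at most $3/2$. The last is at most $1/(\ell c)$, because $\ell^2\le2$. Bessel's inequality and \eqref{tests} give
\[
\|(u,v)\|_M^2\ge\frac c2\|P_2S\|^2+\frac16\|P_4W\|^2+\frac14\|P_6W\|^2+\ell c\,\|P_4(A\cdot C)\|^2-o(\delta).
\]
Now use \eqref{quad}, parts (i) and (iii) of Lemma \ref{cubic}, and $c\ell^2/4\le1/2$. Then \eqref{deficit} becomes
\begin{equation}\label{square}
\delta\ge\beta\delta p+c\sum_j\Big(\mu_j+\frac\ell2\pi_j\Big)^2-o(\delta).
\end{equation}
The sum has $d$ terms, so the Cauchy--Schwarz inequality gives
\[
1\ge\beta p+\frac{(1-p+\ell p/2)^2}{1-p+2p/\ell}-o(1).
\]
The fraction is convex in $p$, with value $1$ and derivative $\eps-\beta$ at $p=0$. Hence $\eps p\le o(1)$. Returning to \eqref{square} gives $\sum\mu_j^2\le\delta+o(\delta)$. Since $\sum\mu_j=1-o(1)$, the lemma follows.
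\end{proof}

\subsection{The second variation}\label{local}

By equivariance, $TU=(1+\omega)U$ for a scalar function $\omega$ of $|Z|$. From \eqref{Uexp},
\begin{equation}\label{omega}
\omega=R-\delta+\frac{3\ell-2}8(R^2-2\delta)+O(\delta^{3/2}).
\end{equation}
We use $1+\omega$ as a Lagrange multiplier; compare the weighted criterion of \cite{GFL}. Put $e:=h-U$. The constraints in \eqref{split} say that
\begin{equation}\label{constraints2}
2U\cdot e=-|e|^2-|k|^2,\qquad U\cdot k=-e\cdot k.
\end{equation}
The first of these yields the exact identity
\begin{equation}\label{exact}
D:=V-\ip f{Tg}=\E\,\omega(|e|^2+|k|^2)+\ip e{(I-T)e}+\ip k{(I+T)k}.
\end{equation}
We know that $D\le0$, and we must show that $D\ge-o(\delta^2)$.

Keep $v=k-C$, and now set
\[
A':=P_1e=A-\nu Z,\qquad u:=e-A',\qquad b:=\|A'\|^2,\qquad\delta':=\nu^2\delta.
\]
We have changed $u$ by $O(\sqrt\delta)$, so still $\|u\|_4,\|v\|_4=o(1)$. By Lemma \ref{global},
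\begin{equation}\label{b}
\delta'b=\delta'\sum_j\big(\sqrt{\mu_j}-\sqrt{\delta'}\big)^2\le\sum_j(\mu_j-\delta')^2=o(\delta).
\end{equation}
We measure errors with
\[
\eta:=(p+b+\delta)^{1/2}=o(1),\qquad\sigma:=\eta\sqrt\delta\le\eta^2.
\]
The event $|\omega|>\delta^{1/4}$ has probability smaller than any fixed power of $\delta$. Splitting along it gives
$\E|\omega|(|u|^2+|v|^2)=o(\|u\|^2+\|v\|^2)+O(\delta^3)$. So \eqref{exact} reads
\begin{equation}\label{expanded}
D=(1+o(1))\|(u,v)\|_M^2+2\ip{\omega A'}u+2\ip{\omega C}v+\E\,\omega(|A'|^2+|C|^2)+\beta\delta p+O(\delta^3).
\end{equation}

Multiplication by $R$ equals $R_++R_0+R_-$, where $R_+:=R_-^*$ raises the degree by two and $R_0:=2\delta\sum\partial_j^*\partial_j$ preserves it. On functions of bounded degree, $R_0$ has norm $O(\delta)$. The commutation relation $[R_-,R_+]=2\delta+2\delta R_0$ gives
\begin{equation}\label{raise}
\|R_+A'\|^2=2\delta b+o(\sigma^2),\qquad
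\|R_+C\|^2=2\delta p+\|R_-C\|^2+o(\sigma^2).
\end{equation}
In particular, $\E(R^2-2\delta)|A'|^2=o(\sigma^2)$ and $\E(R^2-2\delta)|C|^2\ge-o(\sigma^2)$. Hence \eqref{omega} implies
\begin{align*}
\E\,\omega|A'|^2&=\delta b+o(\sigma^2),&\omega A'&=R_+A'+o(\sigma),\\
\E\,\omega|C|^2&\ge-\delta p+2\delta\textstyle\sum_jN_j-o(\sigma^2),&\omega C&=R_+C+R_-C+o(\sigma).
\end{align*}
Both $\omega A'$ and $\omega C$ are $O(\sigma)$. Since $D\le0$, \eqref{expanded} now forces $\|u\|,\|v\|=O(\sigma)$. Complete the square by setting
\[
u':=u+\tfrac12R_+A',\qquad v':=v+\tfrac1\ell R_+C+\tfrac12R_-C.
\]
By \eqref{raise} the terms $\delta b$ cancel. Since $\beta-1-2/\ell=\eps-\ell$, we obtain
\begin{equation}\label{completed}
D\ge\|(u',v')\|_M^2+(\eps-\ell)\delta p+2\delta\sum_jN_j-\Big(\frac12+\frac1\ell\Big)\|R_-C\|^2-o(\sigma^2).
\end{equation}

\subsection{Putting together the lower bound}

\begin{proof}[Proof of Theorem \ref{main2}]
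It remains to bound $\|(u',v')\|_M$ from below using \eqref{constraints2}. Those identities show that $U\cdot A'$ and $U\cdot C$ are $O(\eta^2)$ in $L_1$. Since $U-Z=O(\sqrt\delta)$, the polynomials $Z\cdot A'$ and $Z\cdot C$ are $O(\eta^2)$. Multiplying them by a scalar function of size $O(\sqrt\delta)$ produces $o(\sigma)$. Thus
\begin{equation}\label{negligible}
(U-\nu Z)\cdot A',\quad(U-\nu Z)\cdot C,\quad R\,Z\cdot A',\quad R\,Z\cdot C\qquad\text{are all }o(\sigma).
\end{equation}
Also, the product of $u$ or $v$ with a function that is $o(1)$ in $L_4$ is $o(\sigma)$ in $L_{4/3}$. So, with errors in $L_{4/3}$, \eqref{constraints2} becomes
\[
S':=|A|^2-\nu^2|Z|^2+|C|^2=-2Z\cdot u+o(\sigma),\qquad A\cdot C=-Z\cdot v+o(\sigma).
\]
Since $R_+=R-R_0-R_-$, \eqref{negligible} lets us replace $u$ by $u'$ here. It also lets us replace $v$ by $v'$, up to a multiple of $Z\cdot R_-C$. That term has degree at most two, so it is orthogonal to $\Hc_4$.

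For a scalar unit vector $\xi\in\Hc_m$ with $m\le6$, the function $\xi Z$ is within $O(\sqrt\delta)$ of a unit vector in $\Hc_{m+1}$. Testing the last two identities against such $\xi$ gives
\[
\|P_{m+1}u'\|\ge\tfrac12\|P_mS'\|-o(\sigma)\quad(m=2,4,6),\qquad
\|P_5v'\|\ge\|P_4(A\cdot C)\|-o(\sigma).
\]
As $\|u'\|,\|v'\|=O(\sigma)$, we may square these inequalities to get
\[
\|(u',v')\|_M^2\ge\frac12\|P_2S'\|^2+\frac16\|P_4W\|^2+\frac14\|P_6W\|^2+\ell\|P_4(A\cdot C)\|^2-o(\sigma^2).
\]
Apply \eqref{quad} with $y_j=\mu_j-\delta'$, and then Lemma \ref{cubic}(i). Since $\delta'\le\delta$, \eqref{completed} yields
\[
D\ge\sum_j\Big[(\mu_j-\delta')^2+\frac12\pi_j^2\Big]+J+(\eps-\ell)\delta p-\Big(\frac12+\frac1\ell\Big)\|R_-C\|^2-o(\sigma^2).
\]
Lemma \ref{global} verifies the hypothesis of Lemma \ref{cubic}(iv). Using $\frac12+\frac1\ell<1.3$ and $\delta-\delta'=O(\delta^2)$, we find
\[
D\ge\sum_j\Big[(\mu_j-\delta')^2+\frac12\pi_j^2-\ell\,|\mu_j-\delta'|\,\pi_j\Big]+\eps\delta p-o(\sigma^2).
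\]
Because $\ell^2/2=4/5$, each bracket is at least $\frac15(\mu_j-\delta')^2$. By \eqref{b},
\[
D\ge\tfrac15\delta'b+\eps\delta p-o(\delta b+\delta p+\delta^2)\ge-o(\delta^2).\qedhere
\]
\end{proof}

\subsection{The cubic moment lemma}\label{moments}

\begin{proof}[Proof of Lemma \ref{cubic}]
Write $C_j=I_3(c_j)/\sqrt6$, where $c_j$ is a symmetric $3$-tensor and $I_m$ denotes the associated Wick polynomial. Let $\otimes_s$ denote contraction of $s$ pairs of indices, and put
\[
X_s:=\sum_{j,k}\|c_j\otimes_sc_k\|^2=\Big\|\sum_jc_j\otimes_{3-s}c_j\Big\|^2.
\]
Then $X_0=p^2$ and $X_3\ge\sum\pi_j^2$. By Wick's rule, $\ip{P_6(C_iC_j)}{P_6(C_kC_l)}$ is a sum over $0\le s\le3$. Its $s$th term is $\binom3s^2$ times the contraction in which the pairs $(c_i,c_k)$, $(c_j,c_l)$ share $s$ indices and the pairs $(c_i,c_l)$, $(c_j,c_k)$ share $3-s$.

Keeping only degrees $6$ and $0$ in $\E|C|^4=\sum_{j,k}\|C_jC_k\|^2$, as in \cite{NR}, gives
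\begin{equation}\label{var}
\|W\|^2\ge9X_1+9X_2+2X_3.
\end{equation}
The same rule, with $c_j\otimes_2c_k$ viewed as a matrix, gives
\[
\|P_6W\|^2=2X_3+18\sum_{j,k}\tr\big[(c_j\otimes_2c_k)^2\big]\ge2X_3-18X_2.
\]
Therefore $\frac16\|W\|^2+\frac1{12}\|P_6W\|^2\ge\frac12X_3$, which proves (i).

For (ii), write $\xi=I_m(\zeta)$ with $\zeta$ symmetric, so $\|\zeta\|\le1$. The components of $\xi C_j$ below degree $m+3$ are bounded multiples of the Wick polynomials of $\zeta\otimes_sc_j$ with $1\le s\le\min(m,3)$. Moreover,
\[
\sum_j\|\zeta\otimes_sc_j\|^2=\Big\langle\zeta\otimes_{m-s}\zeta,\sum_jc_j\otimes_{3-s}c_j\Big\rangle\le\sqrt{X_s}\stackrel{\eqref{var}}{\le}\|W\|.
\]

For (iii), expand $C_j=\sum_{|\alpha|=3}c_{j\alpha}H_\alpha$ in orthonormal Hermite polynomials on $\R^n$. Let $\mu\cdot\alpha:=\sum_k\mu_k\alpha_k$, so that $\sum\mu_kN_k=\sum_{j,\alpha}c_{j\alpha}^2\,\mu\cdot\alpha$. Write $1_j$ for the $j$th unit multi-index. For $|\gamma|=4$, the coefficient of $H_\gamma$ in $A\cdot C$ is $\sum_j\sqrt{\mu_j\gamma_j}\,t_j$, where $t_j:=c_{j,\gamma-1_j}$ and $t_j:=0$ if $\gamma_j=0$. Since
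\[
2\sqrt{\mu_j\gamma_j\mu_k\gamma_k}\,|t_jt_k|\le\mu_k\gamma_kt_j^2+\mu_j\gamma_jt_k^2,
\]
we have
\begin{equation}\label{monomial}
\ip{A\cdot C}{H_\gamma}^2\ge\sum_{(j,\alpha)\colon\alpha+1_j=\gamma}c_{j\alpha}^2\,(\mu_j-\mu\cdot\alpha).
\end{equation}
Summing over $\gamma$ and using $\ell<2$ proves (iii).

For (iv), call $k\le d$ \emph{heavy} if $\mu_k\ge0.97\delta$. Let $p_*$ be the sum of $c_{j\alpha}^2$ over the pairs $(j,\alpha)$ with $\alpha_k=2$ for some heavy $k$. Use \eqref{monomial} only when $\gamma_k\le1$ for all heavy $k$, and use the lower bound zero for other $\gamma$. The coefficient of $c_{j\alpha}^2$ in the resulting lower bound for $J$ is as follows.
\begin{itemize}
\item If $\alpha_k\ge2$ for some heavy $k$, it is $2\mu\cdot\alpha\ge3.88\delta\ge(\ell+2.6)\delta$.
\item Otherwise, if $j$ is heavy and $\alpha_j=1$, it is $2\mu\cdot\alpha\ge\ell\mu_j$.
\item In all remaining cases, it is $2\mu\cdot\alpha+\ell(\mu_j-\mu\cdot\alpha)\ge\ell\mu_j$.
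\end{itemize}
Hence $J\ge\ell\sum\min(\mu_j,\delta)\pi_j+2.6\,\delta p_*$.

Finally, split $\sum_k\partial_k^2C$ into three parts. The indices that are not heavy give squared norm at most $o(d)\sum_k\|\partial_k^2C\|^2=o(dp)$. The terms with $k$ heavy and $\alpha_k=3$ are orthogonal, and give at most $6p$. The terms with $k$ heavy and $\alpha_k=2$ give at most $2dp_*$, by Cauchy--Schwarz. Thus $\|R_-C\|^2\le2\delta p_*+o(\delta p)$, proving (iv).
\end{proof}

\section{The Entanglement Bound}

We now prove Theorem \ref{ent}, with notation independent of the previous sections. The first step, as in \cite{Slo,OV}, is that the $A_i$ nearly anticommute. Their pairwise products then nearly commute. We apply a random matrix product that models a weak simultaneous measurement of these products, for a time of order $1/\eps$. Its outcome violates matrix concentration unless the entropy is large.

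\subsection{Approximate relations}
Replacing $\eps$ by $\eps+1/n$, we may assume $\eps\ge1/n$. It then suffices to show that the entropy $\mathcal S$ is at least $c/\eps-1$. By the Schmidt decomposition, we may identify $\psi$ with a matrix $\sigma\succeq0$ of Hilbert--Schmidt norm $\|\sigma\|=1$. The first player acts on the left and the second on the right, and $\mathcal S=-\tr\sigma^2\log\sigma^2$.

Write $X\approx Y$ if the average of $\|X-Y\|^2$ over all indices is $O(\eps)$. Coincident indices have probability $O(1/n)$ and may be ignored. Expanding the squared norms and using \eqref{chsh} gives, for $i<j$,
\[
(A_i+A_j)\sigma\approx\sqrt2\,\sigma B_{ij},\qquad(A_i-A_j)\sigma\approx\sqrt2\,\sigma B_{ji}.
\]
Using the first relation twice shows that $(A_iA_j+A_jA_i)\sigma\approx0$. Adding or subtracting the two shows that $A_i\sigma\approx\sigma B$ with $B$ Hermitian. Put $E:=A_i\sigma-\sigma B$. In an eigenbasis of $\sigma$, with eigenvalues $\sigma_k$,
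\[
(\sigma_l^2-\sigma_k^2)(A_i)_{kl}=\sigma_lE_{kl}-\sigma_k(E^*)_{kl}.
\]
Hence $\|A_i\sigma-\sigma A_i\|\le2\|E\|$, that is, $A_i\sigma\approx\sigma A_i$.

So words of bounded length in the $A_i$ can be moved across $\sigma$, and adjacent letters can be interchanged at the cost of a sign. Define the Hermitian contractions
\[
J_{ij}:=\tfrac{\sqrt{-1}}2(A_iA_j-A_jA_i),\qquad S_{ij}:=\tfrac12(A_iA_j+A_jA_i),
\qquad\text{so that }J_{ij}^2+S_{ij}^2=I.
\]
Let $(J,S)$ be $(J_{ij},S_{ij})$ for independent uniform $i,j$, and let $J'$ be an independent copy of $J$. We have shown that
\begin{equation}\label{relations}
J\xi\approx\xi J,\qquad S\xi\approx0,\qquad\xi S\approx0\qquad\text{for }\xi\in\{\sigma,J'\sigma\}.
\end{equation}
The self-adjoint operator $\Lc\xi:=\xi-\E J\xi J$ on matrices satisfies
\[
2\ip\xi{\Lc\xi}=\E\big(\|J\xi-\xi J\|^2+\|S\xi\|^2+\|\xi S\|^2\big).
\]
In particular $\Lc\succeq0$. Since $(1-e^{-y})^2\le y$ for $y\ge0$, \eqref{relations} implies
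\begin{equation}\label{slow}
\|e^{-s\Lc}\sigma-\sigma\|^2+\E\|e^{-s\Lc}(J\sigma)-J\sigma\|^2=O(s\eps),\qquad\forall\,s\ge0.
\end{equation}

\subsection{A random product}
Fix $t>0$ and a large integer $N$, and put $\eta:=t/N$. With independent uniform signs $\zeta_{ijk}$, define
\[
H_k:=\frac1n\sum_{i,j=1}^n\zeta_{ijk}J_{ij},\qquad H:=\sqrt\eta\sum_{k=1}^NH_k,\qquad
K_k:=\Big(1-\frac\eta2\Big)I+\sqrt\eta\,H_k,
\]
and let $K:=K_N\cdots K_1$. Below, $o(1)$ refers to $N\to\infty$ with all else fixed.

\begin{lemma}\label{third}
For every matrix $\xi$, we have $\E\|K\xi\|^3\le(1+o(1))\|\xi\|^3$.
\end{lemma}

\begin{proof}
Let $\|\xi\|=1$, and write $[X]:=\tr(\xi^*X\xi)$. The matrix $G_{ij}:=[A_iA_j]$ is positive semidefinite, so
\[
0\le\tr(GG^{\mathsf T})=\sum_{i,j}\big([S_{ij}]^2-[J_{ij}]^2\big).
\]
Hence $\E[J]^2\le\E[S^2]=1-\E[J^2]$. Taylor expansion gives
\[
\E\|K_1\xi\|^3=1+\tfrac32\eta\big(\E[J^2]-1+\E[J]^2\big)+O_n(\eta^{3/2})\le1+O_n(\eta^{3/2}),
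\]
uniformly in $\xi$. Apply this $N$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ent}]
Take $t:=c_0/\eps$ for a small absolute constant $c_0>0$. We may assume $t\ge10$, since otherwise the claim is trivial for small $c$. Define $D$ by $\log D=10^4(\mathcal S+1)$. Let $\Pi$ be the spectral projection of $\sigma^2$ onto $[1/D,1]$, and put $\tau:=\Pi\sigma^{1/2}$. Then
\[
\operatorname{rank}\Pi\le D,\qquad\|\tau\|^2\le\sqrt D,\qquad\|(I-\Pi)\sigma\|^2\le\mathcal S/\log D\le10^{-4}.
\]
Comparing entries in an eigenbasis gives $\|\sigma^{1/2}J\sigma^{1/2}-J\sigma\|\le\|\sigma J-J\sigma\|$. Therefore
\begin{equation}\label{truncate}
\big(\E\|\tau J\tau-J\sigma\|^2\big)^{1/2}\le0.02+O(\sqrt\eps).
\end{equation}

For any fixed matrix $\xi$,
\[
\E K_k\xi K_k=\xi-\eta\Lc\xi+\tfrac{\eta^2}4\xi,\qquad
\E\,\zeta_{ijk}K_k\xi K_k=\frac{\sqrt\eta}n\Big(1-\frac\eta2\Big)(J_{ij}\xi+\xi J_{ij}).
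\]
Expand $H$ as a sum over $i,j,k$ and use independence. With $\xi_s:=e^{-s\Lc}(\tau J\tau)$, we obtain
\[
\lim_{N\to\infty}\E\tr(\sigma K\tau H\tau K^*)=\int_0^t\E\ip{J\xi_s+\xi_sJ}{e^{-(t-s)\Lc}\sigma}\,ds.
\]
By \eqref{relations}, $\E\ip{J^2\sigma+J\sigma J}\sigma=2-O(\sqrt\eps)$. So \eqref{slow} and \eqref{truncate} show that the integrand is at least $1.96-O(\sqrt{c_0})$. Fix $c_0$ so that this exceeds $1$.

Put $Q:=\tr(\sigma K\tau^2K^*)\ge0$ and $Y:=\|\Pi H\Pi\|_{\rm op}$. We have just shown that $\E QY\ge t-o(1)$. On the other hand, $\E Q\to\ip{e^{-t\Lc}\tau^2}\sigma\le1$. Also $Q\le\|K\tau\|^2$, so Lemma \ref{third} gives $(\E Q^{3/2})^{2/3}\le(1+o(1))\sqrt D$. By H\"older's inequality,
\begin{equation}\label{holder}
\frac t2-o(1)\le\sqrt D\,\big(\E(Y-t/2)_+^3\big)^{1/3}.
\end{equation}

For Hermitian matrices $X_m$ of size at most $D$ with $\sum X_m^2\preceq tI$, and independent uniform signs $\zeta_m$, one has
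\[
\mathbb P\Big(\Big\|\sum_m\zeta_mX_m\Big\|_{\rm op}\ge y\Big)\le2De^{-y^2/(2t)},\qquad\forall\,y\ge0;
\]
see \cite[Theorem 4.1]{Tro}. This applies to $\Pi H\Pi$, so
\[
\E(Y-t/2)_+^3\le\int_0^\infty3y^2\cdot2De^{-t/8-y/2}\,dy=96De^{-t/8}.
\]
Letting $N\to\infty$ in \eqref{holder} gives $5\le t/2\le5D^{5/6}e^{-t/24}$. Hence
\[
10^4(\mathcal S+1)=\log D\ge\frac t{20}=\frac{c_0}{20\eps}.\qedhere
\]
\end{proof}

\end{document}
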